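\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\S}{{\mathbb S}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Area}{Area}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[The area of high genus Lawson surfaces]{The area of high genus Lawson surfaces via the Dirichlet energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the expansion, due to Heller, Heller and Traizet, of the area of the Lawson surfaces $\xi_{m,k}$ for large $k$. One explicit harmonic function on a half-strip yields both an upper and a lower bound for the area of Lawson's disc. The resulting error term is explicit and uniform in $m$.
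\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent
For all integers $m,k\geq1$, Lawson \cite{Lawson} constructed a closed embedded minimal surface $\xi_{m,k}$ of genus $mk$ in the round $3$-sphere. It is assembled from copies of a least area disc for which no formula is known in general, so its area cannot be read off from the construction. This area matters in particular because of Kusner's conjecture \cite{Kusner} that $\xi_{1,g}$ has the least Willmore energy in genus $g$.
\medskip

\noindent
Heller, Heller and Traizet \cite{HHT} proved that for fixed $m$ and $k\to\infty$
\begin{equation}\label{eq:main}
\Area(\xi_{m,k})=4\pi(m+1)\left(1-\frac{\kappa_m}{2(k+1)}+O\left(\frac1{(k+1)^3}\right)\right),
\end{equation}
where
\begin{equation}\label{eq:kappa}
\kappa_m=(m+1)\int_0^1\frac{(1-r^m)^2}{1-r^{2m+2}}\,dr .
\end{equation}
Their proof rebuilds the surface by the DPW method. They solve a monodromy problem in a loop group with the implicit function theorem, remove apparent singularities, express the area by residues, differentiate the solution, and finally identify their surface with Lawson's. For $m=1$, the later papers \cite{HHT2,CHHT} follow the same strategy with Fuchsian potentials and obtain the expansion to all orders.
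\medskip

\noindent
Here we derive \eqref{eq:main} for every $m$ directly from Lawson's definition. Theorem \ref{thm:area} shows in addition that the error term is at most $40(m+1)^3/(k+1)^3$ in absolute value as soon as $k+1\geq4(m+1)$. We solve no nonlinear equation, and we use neither the uniqueness of the Plateau solution nor any convergence of the surfaces. The existence of the surfaces, which \cite{HHT} reproves for large $k$, is taken from \cite{Lawson}, and no DPW potential is constructed.
\medskip

\noindent
The idea is to view half of Lawson's disc as a map $f=(u,v)$ from a half-strip to $\S^3\subset\C^2$, and to estimate its Dirichlet energy $E$. For the lower bound we write down a measure $\mu$ for which the boundary conditions alone force
\[
E(u)\geq\int|u|^2\,d\mu\quad\text{and}\quad E(v)\geq\int|v|^2\,d\mu .
\]
Since $|u|^2+|v|^2=1$, the energy is at least the mass of $\mu$. For the upper bound we evaluate $E$ on one test map. Both steps rest on the same harmonic function, whose energy is $\pi\kappa_m$.
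\medskip

\noindent
The ingredients have well-known sources. Summing Rayleigh quotients over the components of a map to a sphere is the device of Hersch \cite{Hersch} and Li--Yau \cite{LY}. It can be expected to be sharp here because the Lawson surfaces are embedded by first eigenfunctions \cite{CS}, a fact we do not use. The closest work in method is that of Karpukhin, McGrath and Stern \cite{KMS}, who bound areas of symmetric minimal surfaces of large genus by eigenvalue estimates and test metrics. Their results give $\Area(\xi_{1,g})\leq8\pi-C/g$ with an unspecified $C>0$, and they quote \cite{HHT,CHHT} for the sharp asymptotics. Our harmonic function comes from the Weierstrass data of Karcher's saddle tower \cite{Karcher}, which is also the starting point of \cite{HHT}. The test map is a simple version of the initial surfaces used in desingularization constructions such as \cite{KW}.
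\medskip

\noindent
Section \ref{sec:prelim} recalls Lawson's theorem and transfers the problem to the half-strip. The harmonic function is studied in Section \ref{sec:tower}. Section \ref{sec:energy} contains the two energy bounds, and Section \ref{sec:area} combines them.

\section{Preliminaries}\label{sec:prelim}

\noindent
Throughout, $m,k\geq1$ and
\[
p=m+1,\qquad \eps=\frac1{k+1},\qquad \alpha=\frac{\pi}{2p},\qquad\kappa=\kappa_m .
\]
The integrand in \eqref{eq:kappa} lies between $0$ and $1$, so $0<\kappa\leq p$. On $\C$ we use the real inner product $\langle z,z'\rangle=\Re(z\overline{z'})$.

\subsection{Lawson surfaces}
Let $\Gamma\subset\S^3\subset\C^2$ be the geodesic quadrilateral with consecutive vertices
\[
P_1=(1,0),\quad Q_1=(0,1),\quad P_2=(e^{2\ii\alpha},0),\quad Q_2=(0,e^{\ii\pi\eps}).
\]
The following theorem defines $\xi_{m,k}$.

\begin{theorem}[{\cite[Sections 4 and 6]{Lawson}}]\label{thm:lawson}
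Among the continuous finite energy maps from the closed unit disc to $\S^3$ which send the boundary homeomorphically onto $\Gamma$, there is one of least area, whose image is an embedded disc $D$. Repeated reflection in the edges extends $D$ to a closed embedded real analytic minimal surface $\xi_{m,k}$ of genus $mk$. This surface is invariant under $\Z_{m+1}\times\Z_{k+1}$ and consists of $2(m+1)(k+1)$ congruent copies of $D$ with disjoint interiors.
\end{theorem}

\subsection{Admissible maps}
Let $S=(0,\infty)\times(0,\pi)$, with coordinate $\zeta=x+\ii y$, and put
\[
E(f)=\int_S|\nabla f|^2\,dx\,dy .
\]
We denote by $\mathcal H$ the class of continuous maps on $\overline S$ which have weak gradient in $L^2(S)$ and tend to a limit as $\zeta\to\infty$. Such a map is bounded, and it is locally of class $H^1$ on almost every horizontal and vertical line in $\overline S$. We call a map $f=(u,v)\colon\overline S\to\S^3$ in $\mathcal H$ \emph{admissible} if its limit is $P_1$ and
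\begin{gather}
u(x,0)\in\R,\qquad u(x,\pi)\in\R,\qquad u(0,y)\in e^{\ii\alpha}\R,\label{eq:bcu}\\
v(x,0)\in\R,\qquad v(x,\pi)\in e^{\ii\pi\eps}\R.\label{eq:bcv}
\end{gather}

\begin{lemma}\label{lem:reduction}
\begin{enumerate}
\item[(i)] There is an admissible $f$ with $E(f)\leq\Area(D)$.
\item[(ii)] If an admissible $f$ maps the sides $y=0$ and $y=\pi$, completed by $\infty$, homeomorphically onto the edges $Q_1P_1$ and $Q_2P_1$, then $\Area(D)\leq E(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell=\Im(e^{-\ii\alpha}u)$. The reflection $\sigma(u,v)=(e^{2\ii\alpha}\overline u,v)$ fixes the great sphere $\{\ell=0\}$ pointwise, preserves $\Gamma$, and exchanges $P_1$ and $P_2$.

(i) On $\Gamma$, the function $\ell$ vanishes only at $Q_1$ and $Q_2$, and it has opposite signs on the two arcs between them. Its zero set in $D$ therefore separates these arcs. This zero set is a finite graph, because $\ell$ is real analytic on $\xi_{m,k}$, so it contains a simple arc from $Q_1$ to $Q_2$. The arc cuts $D$ into two closed Jordan domains $D_1\ni P_1$ and $D_2\ni P_2$. Let $D'$ be whichever of $D_1$ and $\sigma(D_2)$ has the smaller area. By the theorems of Riemann and Carath\'eodory there is a homeomorphism $f\colon\overline S\cup\{\infty\}\to D'$, conformal or anticonformal in $S$, which takes $0,\ii\pi,\infty$ to $Q_1,Q_2,P_1$. It is admissible, and $E(f)=2\Area(D')\leq\Area(D)$.

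(ii) Extend $f$ to $\R\times[0,\pi]$ by $f(-x,y)=\sigma f(x,y)$. The extension is continuous by \eqref{eq:bcu}. The strip is conformally a disc, so we obtain a competitor in Theorem \ref{thm:lawson}. Its energy is $2E(f)$, and its area is at most half of that.
\end{proof}

\section{A harmonic function from the saddle tower}\label{sec:tower}

\subsection{Definition and boundary values}
Put $\gamma=m/p=1-1/p$. The function
\[
\coth\frac\zeta2=\frac{\sinh x-\ii\sin y}{\cosh x-\cos y}
\]
maps $S$ into the fourth quadrant. Using the principal branch, let
\begin{equation}\label{eq:g}
g(\zeta)=\coth^\gamma\frac\zeta2,\qquad\text{so that}\qquad
\log g=2\gamma\sum_{n=1,3,5,\dots}\frac{e^{-n\zeta}}n\quad\text{for }x>0.
\end{equation}
Then $g$ is holomorphic and nonzero near $\overline S\setminus\{0,\ii\pi\}$. It is positive on the horizontal sides of $S$, and its argument on the vertical side is $-\gamma\pi/2=\alpha-\pi/2$. The series gives
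\begin{equation}\label{eq:gbound}
|g^{\pm1}-1|\leq e^{|\log g|}-1\leq\coth^\gamma\frac x2-1 .
\end{equation}
The right hand side is decreasing and, as $\gamma<1$, integrable on $(0,\infty)$. By dominated convergence,
\[
\psi(\zeta)=-\frac12\int_0^\infty\Big(g(\zeta+s)+\overline{g(\zeta+s)}^{\,-1}-2\Big)\,ds
\]
is continuous on $\overline S$. It is harmonic, it is smooth up to the boundary except at the two corners, and
\begin{equation}\label{eq:dpsi}
1+\psi_x=\frac g2\left(1+|g|^{-2}\right),\qquad
\psi_y=\frac{\ii g}2\left(1-|g|^{-2}\right).
\end{equation}
Thus $|\nabla\psi|=O(\rho^{-\gamma})$ at distance $\rho$ from a corner, and $|\nabla\psi|=O(e^{-x})$ at infinity. In particular $\psi\in\mathcal H$.

\begin{lemma}\label{lem:psi}
\begin{enumerate}
\item[(i)] $\psi(0)=\psi(\ii\pi)=-\kappa$, and $|\psi|\leq4p\,e^{-x}$ on $\overline S$.
\item[(ii)] On the horizontal sides, $\psi$ is real, $\psi_x\geq0$ and $\psi_y\in\ii\R$.
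\item[(iii)] On the vertical side, $\kappa+\psi\in e^{\ii\alpha}\R$ and $1+\psi_x\in\ii e^{\ii\alpha}\R$.
\item[(iv)] $\int_0^\pi\Re\psi(x,y)\,dy=0$ for all $x\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Substitute $\tanh(s/2)=r^p$, so that $g(s)=r^{-m}$, $g(s+\ii\pi)=r^m$ and $ds=2p\,r^m\,dr/(1-r^{2p})$. This gives
\[
\psi(0)=\psi(\ii\pi)=-p\int_0^1\frac{(r^m+r^{-m}-2)\,r^m}{1-r^{2p}}\,dr=-\kappa .
\]
With $r_0^p=\tanh(x/2)$, the same substitution and \eqref{eq:gbound} give
\[
|\psi|\leq2p\int_{r_0}^1\frac{1-r^m}{1-r^{2p}}\,dr\leq2p\,(1-r_0)\leq2p\Big(1-\tanh\frac x2\Big)\leq4p\,e^{-x}.
\]
Part (ii) follows from the definition of $\psi$ and \eqref{eq:dpsi}, since $g>0$ on the horizontal sides. On the vertical side, \eqref{eq:dpsi} shows that $1+\psi_x\in\ii e^{\ii\alpha}\R$ and $\psi_y\in e^{\ii\alpha}\R$. Integrating $\psi_y$ from the corner $0$ proves (iii). Finally, $g-1$ and $g^{-1}-1$ are power series in $e^{-\zeta}$ with real coefficients and no constant term. Hence $\Re\psi=\sum_{n\geq1}c_ne^{-nx}\cos ny$ for $x>0$. This proves (iv) for $x>0$, and the case $x=0$ follows by continuity.
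\end{proof}

\begin{remark}
By \eqref{eq:dpsi}, the harmonic map $(x+\kappa+\psi,\,y)\colon S\to\C\times\R$ is conformal. It parametrizes a piece of one wing of the saddle tower with $2m+2$ ends. So $\kappa_m$ is the amount by which, far out on a wing, the distance from the axis exceeds the conformal coordinate $x$.
\end{remark}

\subsection{An extremal property}

\begin{proposition}\label{prop:extremal}
We have $E(\psi)=\pi\kappa$. Moreover, let $b\in\R$ and $w\in\mathcal H$ be such that $u=b+w$ satisfies \eqref{eq:bcu} and $\int_0^\pi\Re w(0,y)\,dy=0$. Then
\[
\pi b^2\leq\kappa\,E(w).
\]
\end{proposition}

\begin{proof}
For every $h\in\mathcal H$ which is real on the horizontal sides, Green's formula gives
\begin{equation}\label{eq:green}
\int_S\langle\nabla h,\nabla\psi\rangle=-\int_0^\pi\langle h,\psi_x\rangle(0,y)\,dy .
\end{equation}
Indeed, the horizontal sides contribute nothing by Lemma \ref{lem:psi}(ii). Since $h$ is bounded, arcs of radius $\rho$ about the corners contribute $O(\rho^{1-\gamma})$ and the segment $x=X$ contributes $O(e^{-X})$. Both vanish in the limit.

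Taking $h=1$ shows that $\Re\psi_x(0,\cdot)$ has mean zero. On the vertical side, $\langle b+w,1+\psi_x\rangle=0$ by Lemma \ref{lem:psi}(iii). When we integrate this identity, the terms $b\Re\psi_x$ and $\Re w$ drop out, so \eqref{eq:green} with $h=w$ becomes
\[
\int_S\langle\nabla w,\nabla\psi\rangle=\pi b .
\]
By Lemma \ref{lem:psi} this applies to $(b,w)=(\kappa,\psi)$, which gives $E(\psi)=\pi\kappa$. For general $(b,w)$, the Cauchy--Schwarz inequality now gives $\pi^2b^2\leq\pi\kappa\,E(w)$.
\end{proof}

\section{The energy of admissible maps}\label{sec:energy}

\noindent
For a parameter $0<\tau<1/\eps$, define $\delta>0$ by $\tanh\delta=\eps\tau$, and set
\[
T(x)=\tanh(\eps x+\delta),\qquad R(x)=\frac1{\cosh(\eps x+\delta)},\qquad V=2\eps^2R^2 .
\]
The map $(T,Re^{\ii\eps y})$ parametrizes a thin sector of a great sphere, with energy density $V$. We shall use the identities
\begin{gather}
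T^2+R^2=1,\qquad T'=\eps R^2,\qquad R'=-\eps TR,\qquad T'^2+R'^2+\eps^2R^2=V,\label{eq:TR1}\\
T''=-VT,\qquad R''=(\eps^2-V)R,\qquad\int_0^\infty V\,dx=2\eps(1-\eps\tau).\label{eq:TR2}
\end{gather}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
Suppose that $0<\tau<1/\eps$ and
\begin{equation}\label{eq:tau}
\frac\kappa\tau+(2+\tau)\eps^2\leq1 .
\end{equation}
Then every admissible map $f$ satisfies $E(f)\geq2\pi\eps-\pi\tau\eps^2$.
\end{proposition}

\begin{proof}
Let $\nu$ be the measure $V\,dx$ on $[0,\infty)$ plus a point mass $\eps^2\tau$ at $0$, and let $\mu=\nu\otimes dy$. By \eqref{eq:TR2}, $\mu(\overline S)=2\pi\eps-\pi\tau\eps^2$. Since $|u|^2+|v|^2=1$, it suffices to prove
\[
\int|v|^2\,d\mu\leq E(v)\quad\text{and}\quad\int|u|^2\,d\mu\leq E(u).
\]

\smallskip\noindent
\emph{Step 1: two inequalities on the half-line.}
Let $h\colon[0,\infty)\to\C$ be bounded with $h'\in L^2$. For a positive function $\phi$ we have Jacobi's identity
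\[
|h'|^2+\frac{\phi''}{\phi}|h|^2-\Big(\frac{\phi'}{\phi}|h|^2\Big)'=\Big|h'-\frac{\phi'}{\phi}h\Big|^2\geq0 .
\]
We integrate it over $[0,X]$ and let $X\to\infty$. For $\phi=R$, the quotient $\phi'/\phi=-\eps T$ is bounded and equals $-\eps^2\tau$ at $0$. For $\phi=T$, it is positive and equals $1/\tau-\eps^2\tau$ at $0$. With \eqref{eq:TR2} we obtain, respectively,
\begin{align}
\int|h|^2\,d\nu&\leq\int_0^\infty\big(|h'|^2+\eps^2|h|^2\big)\,dx\qquad\text{if }h(\infty)=0,\label{eq:lineR}\\
\int|h|^2\,d\nu&\leq\int_0^\infty|h'|^2\,dx+\frac{|h(0)|^2}{\tau}.\label{eq:lineT}
\end{align}

\smallskip\noindent
\emph{Step 2: the component $v$.}
Fix $x$ such that $v(x,\cdot)\in H^1$, and put $v(x,-y)=\overline{v(x,y)}$. By \eqref{eq:bcv}, $e^{-\ii\eps y}v$ is an $H^1$ function on $[-\pi,\pi]$ with equal values at the ends. So $v(x,\cdot)$ has an orthogonal expansion in the functions $e^{\ii(n+\eps)y}$, $n\in\Z$, which may be differentiated term by term. As $\eps\leq\frac12$, we have $|n+\eps|\geq\eps$ for all $n$, and therefore
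\[
\eps^2\int_0^\pi|v|^2\,dy\leq\int_0^\pi|v_y|^2\,dy .
\]
Applying \eqref{eq:lineR} on horizontal lines now gives
\[
\int|v|^2\,d\mu\leq\int_S\big(|v_x|^2+\eps^2|v|^2\big)\leq E(v).
\]

\smallskip\noindent
\emph{Step 3: the component $u$.}
Write $u=a(x)+w$, where $a(x)=\frac1\pi\int_0^\pi\Re u(x,y)\,dy$. Then $w\in\mathcal H$ tends to $0$ at infinity. Since $a$ is real and $\Re w$ has mean zero on each vertical segment,
\[
\int|u|^2\,d\mu=\int a^2\,d\mu+\int|w|^2\,d\mu,\qquad E(u)=E(a)+E(w).
\]
By \eqref{eq:lineT} and Proposition \ref{prop:extremal} with $b=a(0)$,
\begin{equation}\label{eq:a}
\int a^2\,d\mu\leq E(a)+\frac{\pi a(0)^2}\tau\leq E(a)+\frac\kappa\tau E(w).
\end{equation}
On each vertical segment $\Re w$ has mean zero and $\Im w$ vanishes at both ends. Wirtinger's inequalities give $\int_S|w|^2\leq\int_S|w_y|^2\leq E(w)$, and hence also
\[
\int_0^\pi|w(0,y)|^2\,dy=-2\int_S\langle w,w_x\rangle\leq\int_S\big(|w|^2+|w_x|^2\big)\leq E(w).
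\]
As $V\leq2\eps^2$, it follows that
\begin{equation}\label{eq:w}
\int|w|^2\,d\mu\leq(2+\tau)\eps^2E(w).
\end{equation}
Adding \eqref{eq:a} and \eqref{eq:w} and using \eqref{eq:tau}, we get $\int|u|^2\,d\mu\leq E(u)$.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
If $p\eps\leq\frac14$, there is a map $f$ as in Lemma \ref{lem:reduction}(ii) with
\[
E(f)\leq2\pi\eps-\pi\kappa\eps^2+80\pi p^3\eps^4 .
\]
\end{proposition}

\begin{proof}
Take $\tau=\kappa$, so that $T(0)=\eps\kappa$, and define
\[
G=\big(T+\eps\psi,\;Re^{\ii\eps y}\big),\qquad f=\frac G{|G|}.
\]
From $T'\leq\eps$, $\kappa\leq p$ and $p\geq2$ we get $T\leq\eps(\kappa+x)\leq p\eps\,e^{x/2}$. By Lemma \ref{lem:psi}(i),
\begin{equation}\label{eq:norm}
|G|^2\geq1-2\eps T|\psi|\geq1-8p^2\eps^2e^{-x/2}\geq\tfrac12 .
\end{equation}
Thus $f$ is well defined, belongs to $\mathcal H$ and tends to $P_1$. It satisfies \eqref{eq:bcv} by definition, and \eqref{eq:bcu} by Lemma \ref{lem:psi}(ii) and (iii). Along each horizontal side, $T+\eps\psi$ increases strictly from $0$ to $1$ by Lemma \ref{lem:psi}(i) and (ii), while $R$ decreases to $0$. So $f$ maps these sides homeomorphically onto $Q_1P_1$ and $Q_2P_1$.

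By \eqref{eq:TR1},
\[
|\nabla G|^2=V+2\eps T'\Re\psi_x+\eps^2|\nabla\psi|^2\leq3\eps^2+2\eps^2|\nabla\psi|^2 .
\]
The term $2\eps T'\Re\psi_x$ has integral zero by Lemma \ref{lem:psi}(iv). Hence \eqref{eq:TR2} and Proposition \ref{prop:extremal} give the exact value
\[
E(G)=2\pi\eps(1-\eps\kappa)+\pi\kappa\eps^2=2\pi\eps-\pi\kappa\eps^2 .
\]
Finally, $|\nabla f|\leq|\nabla G|/|G|$, and $|G|^{-2}\leq1+16p^2\eps^2e^{-x/2}$ by \eqref{eq:norm}. Therefore
\begin{align*}
E(f)-E(G)&\leq16p^2\eps^4\int_Se^{-x/2}\big(3+2|\nabla\psi|^2\big)\\
&\leq16p^2\eps^4(6\pi+2\pi\kappa)\leq80\pi p^3\eps^4 .\qedhere
\end{align*}
\end{proof}

\section{The area of the Lawson surfaces}\label{sec:area}

\begin{theorem}\label{thm:area}
Let $m\geq1$ and $k+1\geq4(m+1)$, and let $\kappa_m$ be given by \eqref{eq:kappa}. Then
\[
\Area(\xi_{m,k})=4\pi(m+1)\left(1-\frac{\kappa_m}{2(k+1)}+\frac{\theta_{m,k}}{(k+1)^3}\right)
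\]
with $-3(m+1)^2\leq\theta_{m,k}\leq40(m+1)^3$. In particular, \eqref{eq:main} holds for every $m$.
\end{theorem}

\begin{proof}
The hypothesis says that $p\eps\leq\frac14$. Choose $\tau=\kappa+6p^2\eps^2$. Then $\tau\leq2p<1/\eps$ and
\[
\tau(2+\tau)\eps^2\leq2p\cdot3p\,\eps^2=\tau-\kappa,
\]
which is \eqref{eq:tau}. Lemma \ref{lem:reduction} together with Propositions \ref{prop:lower} and \ref{prop:upper} gives
\[
-6\pi p^2\eps^4\leq\Area(D)-\big(2\pi\eps-\pi\kappa\eps^2\big)\leq80\pi p^3\eps^4 .
\]
The claim follows, since $\Area(\xi_{m,k})=(2p/\eps)\Area(D)$ by Theorem \ref{thm:lawson}.
\end{proof}

\begin{remark}
For $m=1$ we have $\kappa_1=2\int_0^1\big(\frac1{1+r}-\frac r{1+r^2}\big)dr=\ln2$. The Lawson surface $\xi_{1,k}$ of genus $k$ thus has area
\[
8\pi\left(1-\frac{\ln2}{2k}+\frac{\ln2}{2k^2}+O\left(\frac1{k^3}\right)\right).
\]
The constants $3$ and $40$ in Theorem \ref{thm:area} are not optimal. The order of the error is, because $\theta_{1,k}\to-\frac9{32}\sum_{n\geq1}n^{-3}$ as $k\to\infty$ by \cite{CHHT}.
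\end{remark}

\begin{thebibliography}{99}

\bibitem{CHHT} S. Charlton, L. Heller, S. Heller, M. Traizet, \emph{Minimal surfaces and alternating multiple zetas}, arXiv:2407.07130.

\bibitem{CS} J. Choe, M. Soret, \emph{First eigenvalue of symmetric minimal surfaces in $\S^3$}, Indiana Univ. Math. J. \textbf{58} (2009), 269--281.

\bibitem{HHT} L. Heller, S. Heller, M. Traizet, \emph{Area estimates for high genus Lawson surfaces via DPW}, J. Differential Geom. \textbf{124} (2023), 1--35; arXiv:1907.07139.

\bibitem{HHT2} L. Heller, S. Heller, M. Traizet, \emph{Complete families of embedded high genus CMC surfaces in the 3-sphere} (with an appendix by S. Charlton), arXiv:2108.10214.

\bibitem{Hersch} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{270} (1970), A1645--A1648.

\bibitem{KW} N. Kapouleas, D. Wiygul, \emph{Minimal surfaces in the 3-sphere by desingularizing intersecting Clifford tori}, arXiv:1701.05658.

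\bibitem{Karcher} H. Karcher, \emph{Embedded minimal surfaces derived from Scherk's examples}, Manuscripta Math. \textbf{62} (1988), 83--114.

\bibitem{KMS} M. Karpukhin, P. McGrath, D. Stern, \emph{Large topology asymptotics for spectrally extremal minimal surfaces in $\mathbb B^3$ and $\S^3$}, arXiv:2502.10225.

\bibitem{Kusner} R. Kusner, \emph{Comparison surfaces for the Willmore problem}, Pacific J. Math. \textbf{138} (1989), 317--345.

\bibitem{Lawson} H. B. Lawson, Jr., \emph{Complete minimal surfaces in $S^3$}, Ann. of Math. (2) \textbf{92} (1970), 335--374.

\bibitem{LY} P. Li, S.-T. Yau, \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. \textbf{69} (1982), 269--291.

\end{thebibliography}

\end{document}
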